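\documentclass[pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Ab}{\operatorname{Ab}}

\begin{document}

\title{Berry phases and the exact edge spectrum of non-Hermitian multiband chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edge states of the dissipative Aharonov-Bohm (AB) chain have been counted by summing Berry phases along its generalized Brillouin zone (GBZ). We derive an exact bulk-boundary correspondence for this model and for generic chains with any number of bands, any finite hopping range and no symmetry. The Berry phases around all cycles of the complex band structure, corrected by turning numbers, are the characteristics of a Riemann theta function. Together with the dispersion, this function gives the characteristic polynomial of the open chain at every length. Its zeros are the edge-state energies, and its winding numbers count the states at each end. An explicit example shows that the phases along the GBZ alone are insufficient. For the AB chain, we find that the uncorrected non-Bloch winding number can be a half-integer, and we obtain the missing term. Finally, we prove that a half-integer Bloch winding number forces the non-Hermitian skin effect in every finite-range chain.
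\end{abstract}

\maketitle

\section{Introduction}

Loss and synthetic flux can together drive the eigenstates of a lattice toward a boundary. Under this non-Hermitian skin effect, topological invariants must be evaluated on the generalized Brillouin zone (GBZ)~\cite{yao,yokomizo}. A cold-atom example is the dissipative Aharonov-Bohm (AB) chain~\cite{liang}, which has three bands and no chiral symmetry. Li and Yi~\cite{liyi} obtained its edge-state energies and transition points, and found numerically that the sum of the Berry phases along the GBZ counts the edge states. They also observed half-integer values of the corresponding Bloch invariant, and asked how these arise and how they are related to the skin effect.

General counting rules exist for multiband chains with chiral symmetry~\cite{liu}. Without that symmetry, zeros of Bloch functions locate the edge states when there is a single boundary condition~\cite{hatsugai,pletyukhov,iakoub}. Closest to our problem, Zhong \emph{et al.}~\cite{zhong} proved a counting rule for arbitrary complex couplings, but for two bands and hopping between neighboring cells only. For larger unit cells, Widom's formula and its extensions~\cite{widom,delvaux,ksb} give the isolated eigenvalues as zeros of a boundary determinant, without expressing that determinant through Berry phases.

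Here we show that the dispersion and finitely many Berry phases determine the number and the energies of the edge states through one explicit formula, for any number of bands and any hopping range. Our tools come from integrable systems. They are the eigenvector bundle of a spectral curve~\cite{vmm,beauville}, its relation to the Szeg\H{o} kernel and the associated connection~\cite{benzvi,bks}, and Fay's identity~\cite{fay}. Theta functions are also known in the asymptotics of particular block Toeplitz determinants~\cite{ijk,imm,cafasso}. What we add is a finite-size formula for generic chains in which the theta characteristics are Berry phases, and the bulk-boundary correspondence that follows from it.

Section~II defines the chains considered, and Sec.~III presents the correspondence. Section~IV treats the AB chain and the half-integer winding numbers. Section~V connects the result with injection spectroscopy, and Sec.~VI concludes. The longer proofs are in the Appendix.

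\section{Model}

We consider cells $x=0,\dots,N-1$ with $n$ sites each. The open-chain Hamiltonian $H_N$ has blocks $(H_N)_{xy}=h_{y-x}$, finitely many of which are nonzero. We write
\begin{equation}
H(\beta)=\sum_l h_l\beta^l,\qquad F(\beta,E)=\det[E-H(\beta)],
\end{equation}
and call $F$ the dispersion. The AB chain is the case~\cite{liyi}
\begin{equation}
H(\beta)=\begin{pmatrix}0&J_p+J_t\beta^{-1}&J_se^{i\phi}\\ J_p+J_t\beta&0&J_s\\ J_se^{-i\phi}&J_s&\Delta-i\gamma\end{pmatrix},\qquad J_p,J_s,J_t>0 .
\label{eq:AB}
\end{equation}

If $F$ is irreducible, the equation $F=0$ defines a compact Riemann surface $\Sigma$ of some genus $g$, the spectral curve. The factor $\beta$ and the band energy $\mathcal E$ are meromorphic on $\Sigma$. So is the projector
\begin{equation}
\Pi=\frac{uv}{vu}=\frac{\operatorname{adj}[\mathcal E-H(\beta)]}{\partial_EF},
\end{equation}
where the column $u$ and the row $v$ are right and left eigenvectors. We call a chain \emph{regular} if
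\begin{itemize}
\item[(i)] $F$ is irreducible and contains both positive and negative powers of $\beta$;
\item[(ii)] $\Pi\,d\beta$ is holomorphic where $\beta\neq\infty$, and $\Pi\,d(1/\beta)$ is holomorphic where $\beta=\infty$.
\end{itemize}

Almost every chain with given $n$ and given nonzero left and right hopping ranges is regular. Indeed, singular matrices form a smooth hypersurface outside a set of codimension four. By Sard's theorem, the curve $F=0$ is therefore smooth at $\beta\ne0,\infty$ for almost all $h_0$, and $d\beta/\partial_EF$ is holomorphic there. Generically, each outermost hopping matrix also has distinct nonzero eigenvalues, so $\Pi$ is holomorphic at $\beta=0,\infty$. If $F$ then factorized, the resultant of two factors would have poles at both $0$ and $\infty$. It would vanish at some other $\beta$, contradicting smoothness. Regularity also allows singular hopping matrices, as in Eq.~(\ref{eq:AB}).

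Let $D_-$ and $D_+$ be the divisors of poles of $\mathcal E$ over $\beta=0$ and $\beta=\infty$, with degrees $m_-$ and $m_+$. An energy $E$ is attained at $m=m_-+m_+$ points $p_i\in\Sigma$, counted with multiplicity. We order them by the modulus of $\beta_i=\beta(p_i)$, and define the polynomial $\kappa$ by
\begin{equation}
F(\beta,E)=\kappa(E)(-\beta)^{-m_-}\prod_{i=1}^m(\beta_i-\beta).
\label{eq:kappa}
\end{equation}
The non-Bloch bands form the set $\Lambda=\{E:|\beta_{m_-}|=|\beta_{m_-+1}|\}$. The corresponding points of $\Sigma$ form the GBZ~\cite{huwang,wangfan}.

For $E\notin\Lambda$, choose $r$ with $|\beta_{m_-}|<r<|\beta_{m_-+1}|$. A left edge state is an eigenvector of the half-infinite chain $x\ge0$ with $\sum_xr^{-2x}|\psi_x|^2<\infty$. Right edge states are defined in the same way on $x<0$. The weight separates edge states from skin modes.

\section{Bulk-boundary correspondence on the spectral curve}

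\subsection{Berry phases as theta characteristics}

Let $C$ be a smooth simple loop on $\Sigma$ that avoids the zeros, poles and branch points of $\beta$. Its complex Berry phase and its \emph{corrected} Berry phase are
\begin{equation}
\Theta(C)=i\oint_C\frac{v\,du}{vu},\qquad \tilde\Theta(C)=\Theta(C)+\pi[\tau(C)-1].
\label{eq:berry}
\end{equation}
Here $\tau(C)$ is the number of turns made by the tangent of the plane curve $\beta(C)$. Both phases are gauge invariant modulo $2\pi$. They coincide when $\beta(C)$ is a simple counterclockwise curve.

Choose such loops $\mathcal A_j,\mathcal B_j$ ($j=1,\dots,g$) forming a canonical homology basis. Let $\omega_j$ be the holomorphic differentials with $\oint_{\mathcal A_k}\omega_j=\delta_{jk}$, and put $\Omega_{jk}=\oint_{\mathcal B_k}\omega_j$. The Abel map $\Ab(p)=\int^p\omega$ is defined on the universal cover of $\Sigma$ and extends linearly to divisors. We set
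\begin{gather}
\xi_j=\frac{\tilde\Theta(\mathcal A_j)}{2\pi},\qquad \eta_j=-\frac{\tilde\Theta(\mathcal B_j)}{2\pi},\\
\theta(z)=\sum_{l\in\mathbb Z^g}e^{i\pi(l+\xi)\cdot\Omega(l+\xi)+2\pi i(l+\xi)\cdot(z+\eta)},\qquad \vartheta(z)=\frac{\theta(z)}{\theta(0)} .
\end{gather}
Appendix~A shows that $\theta(0)\neq0$.

The remaining ingredients depend on the dispersion only. For a subset $I\subset\{1,\dots,m\}$ of size $m_-$, let $P_I=\sum_{i\in I}p_i$ and $\bar P_I=\sum_{i\notin I}p_i$. By Abel's theorem, we can lift all points to the universal cover so that $\Ab(P_I+\bar P_I-D_--D_+)=0$. Define
\begin{equation}
z_I=\Ab(P_I-D_-),\qquad G_I=\kappa\prod_{i\notin I}\beta_i,\qquad
c_I=\frac{\mathcal P(P_I,D_+)\,\mathcal P(D_-,\bar P_I)}{\mathcal P(P_I,\bar P_I)\,\mathcal P(D_-,D_+)} .
\label{eq:data}
\end{equation}
The prime form $\mathcal P(p,q)$~\cite{fay} is the analogue of $p-q$, and vanishes only when $p=q$ on $\Sigma$. For two divisors it denotes the product over all pairs of their points.

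\subsection{Open-boundary spectrum and edge states}

\begin{theorem}
For a regular chain, every $N\ge0$, and every $E$ at which the $p_i$ are distinct with $\beta_i\ne0,\infty$,
\begin{equation}
\det(E-H_N)=\sum_{|I|=m_-}c_I\,\vartheta(z_I)\,\vartheta(-z_I)\,G_I^N .
\label{eq:main}
\end{equation}
\end{theorem}

Only finitely many energies are excluded, so Eq.~(\ref{eq:main}) fixes the whole characteristic polynomial. The eigenvectors enter it only through the $2g$ Berry phases. For a single band, $g=0$, $\vartheta=1$ and $c_I=\prod_{i\in I,j\notin I}\beta_j/(\beta_j-\beta_i)$, which is Widom's scalar formula.

For $E\notin\Lambda$, we write $z$, $c$ and $G$ for the quantities with $I=\{1,\dots,m_-\}$.

\begin{theorem}
For a regular chain, the following statements hold.

(a) There is a left edge state at $E\notin\Lambda$ if and only if $\vartheta(z(E))=0$. There is a right edge state if and only if $\vartheta(-z(E))=0$.

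(b) Let $\mathcal O$ be a smoothly bounded domain of the energy sphere whose closure avoids $\Lambda$, with no edge-state energy on its boundary. The homology basis can be chosen so that $d\ln\vartheta(\pm z)$ is single valued on $\mathcal O$. Then
\begin{equation}
\nu_L=\frac1{2\pi i}\oint_{\partial\mathcal O}d\ln\vartheta(z),\qquad
\nu_R=\frac1{2\pi i}\oint_{\partial\mathcal O}d\ln\vartheta(-z)
\label{eq:count}
\end{equation}
are nonnegative integers. For all large $N$, exactly $\nu_L+\nu_R$ eigenvalues of $H_N$ lie in $\mathcal O$, counted with algebraic multiplicity. They converge exponentially fast to the zeros in (a).
\end{theorem}

The theorems are proved in Appendices~B and C. They require neither a line gap nor a separation of the GBZ into bands. Without symmetry, $\nu_L$ and $\nu_R$ can differ.

The total number of edge states is obtained from contours close to $\Lambda$, provided neither theta factor vanishes identically on a component of its complement. This proviso always holds on the unbounded component, because $z(\infty)$ is a period. It holds on every component if continuation in $E$ connects all subsets $I$, as happens for $m_-=1$.

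\subsection{Quantization by symmetry}

The AB chain satisfies
\begin{equation}
\Gamma H^T(\beta)\Gamma^{-1}=H(\beta),
\label{eq:sym}
\end{equation}
where $\Gamma$ exchanges the first two sites and multiplies the third by $e^{-i\phi}$. Li and Yi noted that this symmetry quantizes the Berry phases and pairs the edge states of their model~\cite{liyi}. In general, it reduces the eigenvector data to $2g$ bits.

\begin{corollary}
Let a regular chain satisfy Eq.~(\ref{eq:sym}) with any constant invertible $\Gamma$. Then $\xi,\eta\in\frac12\mathbb Z^g$, the integer $4\xi\cdot\eta$ is even, and the two ends have the same edge spectrum, with $\nu_L=\nu_R$. For a given dispersion and length, such chains have at most $2^{g-1}(2^g+1)$ different spectra.
\end{corollary}

\emph{Proof.} The constant matrix $\Gamma^T\Gamma^{-1}$ commutes with $H(\beta)$, so it is a scalar by irreducibility. Thus $\Gamma^T=\pm\Gamma$. We may take $v=(\Gamma^{-1}u)^T$, and the lower sign is excluded because it would give $vu\equiv0$. Hence
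\begin{equation}
\frac{v\,du}{vu}=\frac12\,d\ln(vu),
\label{eq:half}
\end{equation}
and every Berry phase is a multiple of $\pi$. It follows that $\theta(-z)=(-1)^{4\xi\cdot\eta}\theta(z)$. Since $\theta(0)\ne0$, the function is even. There are $2^{g-1}(2^g+1)$ even characteristics. $\square$

\subsection{Berry phases along the GBZ are insufficient}

One might hope to keep only the phases along the GBZ. This fails even with the symmetry (\ref{eq:sym}) and a line gap. Put $X=\beta+\beta^{-1}$ and compare
\begin{equation}
H^{(1)}=\begin{pmatrix}6X&20i+15\beta^{-1}\\20i+15\beta&6X\end{pmatrix},\qquad
H^{(2)}=\begin{pmatrix}6X&25\\-7+12iX&6X\end{pmatrix}.
\end{equation}
Both obey Eq.~(\ref{eq:sym}) with $\Gamma=\sigma_x$, and both have
\begin{equation}
F=(E-6X)^2+175-300iX .
\end{equation}
The roots come in pairs $\beta,1/\beta$, so the GBZ lies over the unit circle. The bands $6X\pm\sqrt{-175+300iX}$, with $X\in[-2,2]$, lie on opposite sides of the real axis. Both roots $X$ are real only at $E=-25i$, where $|X|>2$. Thus $\Lambda$ consists of two disjoint simple arcs, and its complement is connected.

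The curve has genus one, with branch points $\beta=0,\,3i/4,\,-4i/3,\,\infty$. Take $u=(\rho,1)^T$ and $v=(1,\rho)$, where $\rho^2=H_{12}/H_{21}$. For each chain, $\rho^2$ has a simple zero or pole in $\beta$ at these four points and nowhere else, so both chains are regular. The unit disk contains one zero and one pole of $\rho^2$. Hence $\Theta=\frac i2\oint d\ln\rho$ vanishes along both bands of both chains.

The chain $H^{(2)}$ is linear in $X$, so standing sine waves block-diagonalize $H^{(2)}_N$. All its eigenvalues lie on $\Lambda$, and it has no edge state. For the other chain,
\begin{equation}
[H^{(1)}(\beta)+16i]\binom{2}{-1}=\frac{12}{\beta}\Big(\beta+\frac i2\Big)^2\binom12 .
\end{equation}
At $E=-16i$ the roots are $-i/2$ and $2i$, each double, so $E\notin\Lambda$. The vector $\psi_x=(x+1)(-i/2)^x(2,-1)^T$ solves the bulk equation and vanishes at $x=-1$. It is a left edge state, and Corollary~1 supplies a right one.

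The two chains are distinguished by the loop that encloses only the branch points $3i/4$ and $-4i/3$. Its Berry phase is $0$ for $H^{(1)}$ and $\pi$ for $H^{(2)}$.

\section{Winding numbers of the dissipative AB chain}

\subsection{Edge states}

For Eq.~(\ref{eq:AB}), let $w=E-\Delta+i\gamma$, $A_\pm=J_pw+J_s^2e^{\pm i\phi}$ and $Q=Ew-J_s^2$. Then
\begin{equation}
F=Y-J_t(A_+\beta+A_-\beta^{-1}),\qquad Y=w(E^2-J_p^2-J_t^2)-2J_s^2(E+J_p\cos\phi).
\end{equation}
On the curve, $\zeta=\beta\partial_\beta F$ satisfies $\zeta^2=Y^2-4J_t^2A_+A_-$. If this sextic has simple zeros, then $g=2$, and both $dE/\zeta$ and $E\,dE/\zeta$ are holomorphic. We have $\Pi\,d\beta=-\beta\operatorname{adj}(E-H)\,dE/\zeta$. The matrix $\beta\operatorname{adj}(E-H)$ is polynomial in $\beta$ and $E$, and is $O(E)$ at the pole of $E$ over $\beta=0$, where $\beta=O(E^{-2})$. The same argument applies at $\beta=\infty$, so the chain is regular with $m_\pm=1$.

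Equation~(\ref{eq:main}) has two terms, with $G=J_tA_+\beta_2$ and $\tilde G=J_tA_+\beta_1$. Their coefficients are fixed by the values $1$ and $Y+J_t^2w$ at $N=0$ and $N=1$:
\begin{equation}
\det(E-H_N)=\frac{(G+J_t^2w)G^N-(\tilde G+J_t^2w)\tilde G^N}{G-\tilde G}.
\end{equation}
This polynomial identity extends to all parameters by continuity. From $G+\tilde G=Y$ and $G\tilde G=J_t^2A_+A_-$ we find $(G+J_t^2w)(\tilde G+J_t^2w)=J_t^2Q^2$. The leading coefficient therefore vanishes outside $\Lambda$ exactly when
\begin{equation}
Q(E)=0,\qquad J_t^2|w|^2>|A_+A_-| ,
\label{eq:ABedge}
\end{equation}
and its order there is twice that of $Q$. This recovers the energies and transition points of Ref.~\cite{liyi}, and shows that there are no other edge states. Let $N_e$ be the number of solutions of Eq.~(\ref{eq:ABedge}) with multiplicity, that is, the number of edge-state pairs.

\subsection{The non-Bloch winding number}

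The invariant $\nu$ of Ref.~\cite{liyi} is the total uncorrected Berry phase along the GBZ, divided by $2\pi$. The GBZ is the boundary of the inner sheet $\{(\beta_1(E),E):E\notin\Lambda\}$, which includes $E=\infty$. Suppose that the chain is not at a transition, and that the GBZ avoids $\beta=0,\infty$ and the zeros of $\partial_EF$. Let $n_{\rm EP}$ count the zeros of $\partial_EF$ on the inner sheet, with multiplicity. These are exceptional points of $H(\beta)$.

In the gauge $u_2=1$, $v=(\Gamma^{-1}u)^T$, we have on the inner sheet
\begin{equation}
\frac1{vu}=\Pi_{21}=\frac{\beta_1(G+J_t^2w)}{J_t\,\partial_EF},\qquad \partial_EF=Y'-J_tJ_p(\beta_1+\beta_1^{-1}).
\end{equation}
The factor $\beta_1=J_tA_-/G$ has a simple zero at $A_-=0$ and a double zero at infinity. The factor $G+J_t^2w$ has $2N_e$ zeros and a triple pole at infinity. The function $\partial_EF$ has $n_{\rm EP}$ zeros and a simple pole at $A_-=0$, and grows as $2E^2$. Equation~(\ref{eq:half}) and the argument principle give
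\begin{equation}
\nu=N_e+\frac{3-n_{\rm EP}}2 .
\label{eq:nu}
\end{equation}

Thus $\nu$ counts the pairs precisely when $n_{\rm EP}=3$. This can fail. For
\begin{equation}
\Delta=0,\quad\phi=\frac\pi2,\quad\gamma=10,\quad J_s^2=14,\quad J_t=\frac1{J_p}=\frac{\sqrt5+1}2,
\label{eq:ex}
\end{equation}
Appendix~D gives $N_e=1$ and $n_{\rm EP}=4$, so that $\nu=1/2$. A change of gauge shifts $\nu$ by an integer. The statement in Ref.~\cite{liyi} that $\nu$ is always an integer therefore does not hold for all parameters.

The correction in Eq.~(\ref{eq:berry}) removes the discrepancy. Suppose that the GBZ consists of three disjoint smooth loops $C_j$ on $\Sigma$, and that the inner sheet is a sphere with three holes. Its Euler characteristic is $-1$, and $d\beta$ has $n_{\rm EP}+1$ zeros on it, including one at $E=\infty$. The Poincar\'e--Hopf theorem gives $\sum_j\tau(C_j)=n_{\rm EP}$. In the same gauge, Eq.~(\ref{eq:nu}) becomes
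\begin{equation}
N_e=\frac1{2\pi}\sum_{j=1}^3\tilde\Theta(C_j).
\end{equation}

\subsection{Half-integer Bloch winding numbers and the skin effect}

Now let $H(\beta)$ be any finite-range chain, regular or not, whose eigenvalues are distinct at every $\beta=e^{ik}$. One traversal of the Brillouin zone permutes the bands by some $\sigma$. Hu and Zhao~\cite{huzhao} showed that the Bloch winding number $\nu_B$, the total Berry phase divided by $2\pi$, satisfies $e^{2\pi i\nu_B}=\operatorname{sgn}\sigma$. Half-integer values therefore come from odd permutations.

The standard criterion for the skin effect~\cite{zhang,okuma} is a nonzero value of
\begin{equation}
W(E)=\frac1{2\pi i}\oint_{|\beta|=1}d\ln F(\beta,E).
\end{equation}
The next result supplies the relation asked for in Ref.~\cite{liyi}.

\begin{theorem}
If $\sigma$ is not the identity, and in particular if $\nu_B$ is a half-integer, then $W(E)\ne0$ on a nonempty open set of energies.
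\end{theorem}

\emph{Proof.} Each cycle of $\sigma$ traces a closed real-analytic curve in the energy plane. Constant bands are fixed by $\sigma$ and can be ignored. Every other curve is semialgebraic and analytic, so it lies on an irreducible real algebraic curve. It lifts to one of the circles that form the real locus of the projective normalization. Apart from finitely many points, these circles map to the plane injectively and with disjoint images.

Suppose that $s$ bands lie on one such circle, which we identify with $\mathbb R/\mathbb Z$. They never meet, so they have continuous lifts $t_1(k)<\dots<t_s(k)<t_1(k)+1$. Put $t_{j+s}=t_j+1$. The order is preserved, so there is a single integer $d$ with $t_j(2\pi)=t_{j+d}(0)$ for all $j$. Consequently,
\begin{equation}
\sum_{j=1}^s[t_j(2\pi)-t_j(0)]=d .
\end{equation}
The bands thus pass a generic point of the circle $d$ times, counted with sign, and $W$ jumps by $\pm d$ across the image of that point. If $W$ vanishes everywhere off the Bloch spectrum, then $d=0$ on every circle and $\sigma$ is the identity. $\square$

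The converse is false, as a single band with unequal left and right hopping magnitudes shows.

\section{Signature in injection spectroscopy}

In the spectroscopy of Refs.~\cite{liang,liyi}, a weak probe with coupling $J_{pb}$ and detuning $\delta$ on site $f$ measures $R_f=-J_{pb}^2\operatorname{Im}\langle f|(\delta-H_N)^{-1}|f\rangle$. Summing over sites gives the logarithmic derivative of Eq.~(\ref{eq:main}). For $\delta$ outside $\Lambda$ and the edge spectrum, the convergence proved in Appendix~C yields
\begin{equation}
\sum_fR_f=-J_{pb}^2\operatorname{Im}\,\partial_E\big[N\ln G+\ln c+\ln\vartheta(z)+\ln\vartheta(-z)\big]_{E=\delta},
\end{equation}
up to terms exponentially small in $N$. For two chains with the same dispersion, the first two terms cancel in the difference of the signals. What remains is independent of the length and isolates the Berry-phase dependence.

\section{Conclusion}

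For regular chains, the dispersion and $2g$ corrected Berry phases determine the open-boundary spectrum at every length, and hence the number and energies of the edge states. In general these phases must include cycles other than the GBZ. For the dissipative AB chain, the turning-number correction repairs the non-Bloch winding number, and a half-integer Bloch winding number implies the skin effect. Theorems~1 and 2 do not cover the measure-zero set of nonregular chains, which includes chains with a reducible dispersion, nor boundaries with additional local potentials.

\appendix

\section{The eigenvector bundle}

Let $\mathcal U$ be the line bundle of right eigenvectors on $\Sigma$, let $Z$ be the divisor of poles of $\beta$, and set $\mathcal S=\mathcal U^*(-Z)$. As usual, $H^0(\mathcal S(D))$ denotes the meromorphic sections whose divisor is at least $-D$. Locally we take $u$ and $v$ holomorphic and nonvanishing.

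\emph{Row vectors as sections.} A row vector $(f_x)$ on the lattice defines $f(\beta)=\sum_xf_x\beta^x$ and the section $s_f=f(\beta)u$ of $\mathcal U^*$. Right multiplication by the infinite-chain Hamiltonian multiplies $s_f$ by $\mathcal E$. Conversely, a section $s$ gives
\begin{equation}
f(\beta)=\sum_{\beta(p)=\beta}\frac{s(u)\,v}{vu}.
\end{equation}
By condition (ii), if $s$ is holomorphic, then $f\,d\beta$ is the sum over sheets of a holomorphic differential, and is holomorphic. At infinity we use $d(1/\beta)$ instead. Over any open subset of the $\beta$ sphere, holomorphic row vectors thus correspond bijectively to holomorphic sections of $\mathcal U^*$. A holomorphic row vector on the whole sphere that vanishes at infinity is zero, so $H^0(\mathcal S)=0$.

\emph{Multipliers.} At a point where $d$ sheets meet, choose a coordinate $t$ with $\beta-\beta_0=t^d$, or $1/\beta=t^d$. By biorthogonality, $v(t)u(t')$ vanishes when $t'^d=t^d$ and $t'\ne t$. Therefore
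\begin{equation}
v(t)u(t')=\frac{t'^d-t^d}{t'-t}\,\chi(t,t')
\end{equation}
with $\chi$ holomorphic, and condition (ii) gives $\chi(0,0)\ne0$. It follows that $v\,du/(vu)$ equals $(d-1)dt/(2t)$ plus a holomorphic form. The half-differential
\begin{equation}
\varphi=u\,\exp\Big(-\int\frac{v\,du}{vu}\Big)\sqrt{d\beta}
\end{equation}
is consequently single valued near every point. It has no zeros, and its divisor of poles is $Z$.

Let $L_0$ be the bundle of half-differentials belonging to the theta function with zero characteristic. We use the standard fact that $L_0$ is antiperiodic along each simple loop $\mathcal A_j$ and $\mathcal B_j$~\cite{mumford,johnson,agmv}. That is, if $k$ is a periodic parameter on the loop, the section $\sqrt{dk}$ of $L_0$ changes sign after one circuit.

Along such a loop $C$, the exponential in $\varphi$ gains the factor $e^{i\Theta(C)}$, and $\sqrt{d\beta/dk}$ gains $(-1)^{\tau(C)}$. The multiplier of $\varphi$ is therefore $e^{i\tilde\Theta(C)}$. The map $s\mapsto s(\varphi)$ identifies $\mathcal S$ with $L_0$ twisted by $e^{2\pi i\xi_j}$ along $\mathcal A_j$ and by $e^{-2\pi i\eta_j}$ along $\mathcal B_j$. In particular, $\deg\mathcal S=g-1$. Since $H^0(\mathcal S)=0$, the Riemann--Roch theorem gives
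\begin{equation}
\dim H^0(\mathcal S(D))=\deg D\qquad(D\ge0).
\label{eq:RR}
\end{equation}

\emph{Classical facts.} We need two results for this twisted bundle~\cite{fay}. First, Riemann's theorem states that for $\deg D=0$,
\begin{equation}
H^0(\mathcal S(-D))\ne0\iff\theta(\Ab D)=0 .
\label{eq:riemann}
\end{equation}
Taking $D=0$ gives $\theta(0)\ne0$. Second, the Szeg\H{o} kernel $S(p,q)=\vartheta(\Ab(p-q))/\mathcal P(p,q)$ is a section of $\mathcal S$ in $p$ whose only pole is a simple one at $q$. It obeys Fay's identity (Corollary~2.19 of Ref.~\cite{fay}),
\begin{equation}
\det[S(p_i,q_j)]=\vartheta\Big(\sum_i\Ab(p_i-q_i)\Big)\frac{\prod_{i<j}\mathcal P(p_i,p_j)\mathcal P(q_j,q_i)}{\prod_{i,j}\mathcal P(p_i,q_j)} .
\label{eq:fay}
\end{equation}

\section{Proof of Theorem 1}

The row vectors supported on $0\le x<N$ form the space $V_N=H^0(\mathcal S(NZ))$. Let $W_\pm=H^0(\mathcal S(D_\pm))$. Elements of $W_-$ are supported on $x<0$, and those of $W_+$ on $x\ge0$. Disjointness of supports and Eq.~(\ref{eq:RR}) give
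\begin{equation}
T_N:=H^0(\mathcal S(NZ+D_-+D_+))=W_-\oplus V_N\oplus\beta^NW_+ .
\end{equation}
In the same way, $H^0(\mathcal S(NZ+D_-))=W_-\oplus V_N$, and this space contains $\beta^NW_-$.

Multiplication by $M=E-\mathcal E$ maps $V_N$ into $T_N$, and its $V_N$ component is $E-H_N$. Let $\alpha_\pm$ be the exterior product of a basis of $W_\pm$, and let $e_x$ be that of the unit vectors of cell $x$. Put $\mu_N=\alpha_-\wedge e_0\wedge\dots\wedge e_{N-1}\wedge\beta^N\alpha_+$, where operators act on every factor. Then
\begin{align}
\alpha_-\wedge Me_0\wedge\dots\wedge Me_{N-1}\wedge\beta^N\alpha_+&=\det(E-H_N)\,\mu_N,\label{eq:w1}\\
\alpha_-\wedge Me_0\wedge\dots\wedge Me_{N-1}\wedge\alpha_+&=\tilde\kappa(E)^N\mu_N .\label{eq:w2}
\end{align}
The first identity is immediate. The case $N=1$ of the second defines the polynomial $\tilde\kappa$. If the second holds for $N$, its left side for $N+1$ equals
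\[
\tilde\kappa^N\alpha_-\wedge e_0\wedge\dots\wedge e_{N-1}\wedge Me_N\wedge\beta^N\alpha_+ .
\]
The product preceding $Me_N$ contains $\beta^N\alpha_-$ as a factor. Applying the case $N=1$, translated by $N$ cells, completes the induction.

The space $MV_N$ is the kernel of the evaluation of $T_N$ at $p_1,\dots,p_m$, and has codimension $m$. Let $\mathcal W_N$ be the determinant of this evaluation on the chosen basis of $W_-\oplus\beta^NW_+$. We have $\mathcal W_0\neq0$ because $V_0=0$. Passing to $T_N/MV_N$ in Eqs.~(\ref{eq:w1}) and (\ref{eq:w2}) gives
\begin{equation}
\det(E-H_N)=\tilde\kappa^N\,\mathcal W_N/\mathcal W_0 .
\end{equation}

Expand $\mathcal W_N$ along the columns belonging to $W_-$. The term with row set $I$ is $\prod_{i\notin I}\beta_i^N$ times the signed product of the minors of $W_-$ at $P_I$ and of $W_+$ at $\bar P_I$. If $D_\pm$ have no repeated points, the kernels $S(\cdot,q)$ with $q\in D_\pm$ are bases of $W_\pm$. Apply Eq.~(\ref{eq:fay}) to both minors, and to $\mathcal W_0$ with the rows $I$ placed first. The ratio is
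\begin{equation}
\frac{\vartheta(\Ab(P_I-D_-))\,\vartheta(\Ab(\bar P_I-D_+))}{\vartheta(\Ab(P_I+\bar P_I-D_--D_+))}\;c_I .
\end{equation}
This identity is independent of the bases and holds for freely varying $D_\pm$. It extends to repeated points by continuity, since the spaces in Eq.~(\ref{eq:RR}) have constant dimension. With our choice of lifts, the ratio equals $c_I\vartheta(z_I)\vartheta(-z_I)$.

It remains to identify $\tilde\kappa$. For large $|E|$, the term $I=\{1,\dots,m_-\}$ dominates and has a nonzero coefficient. The ratio of consecutive determinants thus tends to $\tilde\kappa\prod_{i>m_-}\beta_i$. When $|E|>\max_k\|H(e^{ik})\|$, the Szeg\H{o}--Widom theorem~\cite{widom,bs} states that this ratio tends to $\exp\int_0^{2\pi}\ln F(e^{ik},E)\,dk/2\pi$. By Eq.~(\ref{eq:kappa}), that limit is $\kappa\prod_{i>m_-}\beta_i$. Hence $\tilde\kappa=\kappa$. $\square$

\section{Proof of Theorem 2}

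Write $P=p_1+\dots+p_{m_-}$, and let $\bar P$ be the sum of the remaining points.

(a) On the weighted half line, $E-H$ is a block Toeplitz operator. The determinant of its symbol, $F(re^{ik},E)$, is nonzero and has winding number zero. The operator is therefore Fredholm of index zero~\cite{bs}. It has a right null vector if and only if it has a left null vector $f$ in the dual space.

Such an $f(\beta)$ is holomorphic for $|\beta|<r$, and $f(\beta)[E-H(\beta)]$ is a Laurent polynomial with only negative powers. Over $|\beta|<r$, the divisor of $E-\mathcal E$ is $P-D_-$. Thus $(E-\mathcal E)s_f$ extends to a nonzero element of $H^0(\mathcal S(D_--P))$. Conversely, dividing any nonzero element of this space by $E-\mathcal E$ gives a section that is holomorphic over $|\beta|<|\beta_{m_-+1}|$. Its Taylor coefficients form a left null vector. Equation~(\ref{eq:riemann}) now gives the condition $\vartheta(z)=0$.

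For the other half line, the same argument gives $H^0(\mathcal S(D_+-\bar P))\ne0$, and $\Ab(\bar P-D_+)=-z$.

(b) Outside $\Lambda$, including $E=\infty$, the divisors $P$ and $\bar P$ vary holomorphically. Hence $z$ and $c$ have holomorphic local branches. Every prime form in $c$ joins a point with $|\beta|<r$ to one with $|\beta|>r$, so $c$ has no zeros. The factorization
\[
F=G\prod_{i\le m_-}(1-\beta_i/\beta)\prod_{i>m_-}(1-\beta/\beta_i)
\]
shows that $G$ is holomorphic and nonzero at finite $E\notin\Lambda$, and that $G/E^n\to1$ at infinity.

For every other subset, $|G_I/G|\le|\beta_{m_-}/\beta_{m_-+1}|<1$. Theorem~1 therefore gives
\begin{equation}
G^{-N}\det(E-H_N)\longrightarrow c\,\vartheta(z)\,\vartheta(-z)
\end{equation}
exponentially fast, uniformly on compact sets that avoid $\Lambda$ and finitely many points. The maximum principle removes the exceptional points. By Rouch\'e's theorem, the eigenvalues in $\mathcal O$ converge exponentially to the zeros of the limit, with the same multiplicities. The limit is an algebraic function of $E$, so it has finitely many zeros on any component where it is not identically zero.

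As $E$ runs along a boundary curve of $\mathcal O$, the divisor $P$ traces a cycle on $\Sigma$. Cycles over different boundary curves are disjoint, so all their intersection numbers vanish. We can therefore choose a canonical basis in which they are integer combinations of the $\mathcal A_j$. The boundary curves generate the homology of $\mathcal O$, so continuation within $\mathcal O$ changes $z$ only by integer vectors $l$. Since $\vartheta(z+l)=e^{2\pi il\cdot\xi}\vartheta(z)$, the forms $d\ln\vartheta(\pm z)$ are single valued. The residue theorem gives Eq.~(\ref{eq:count}). $\square$

\section{The parameters of Eq.~(\ref{eq:ex})}

Put $E=iy$, $s=y+10$ and $\lambda=14J_t$, so that $22<\lambda<23$. Since $J_t^2+J_p^2=3$,
\begin{equation}
iF=K+(s+\lambda)\beta+(s-\lambda)\beta^{-1},\qquad K=(y+2)(y+3)(y+5).
\end{equation}
The zeros of $Q$ are at $s=5\pm\sqrt{11}$. The inequality in Eq.~(\ref{eq:ABedge}) reads $3s^2>196$ there. It holds for the upper sign and fails strictly for the lower one, so $N_e=1$.

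The equations $F=\partial_EF=0$ give $\beta+\beta^{-1}=-K'$ and $\lambda(\beta-\beta^{-1})=sK'-K$. The exceptional points thus correspond one-to-one to the zeros of the sextic
\begin{equation}
\Phi(y)=K'^2-4-(sK'-K)^2/\lambda^2 .
\end{equation}
At $y=-5,\,-4,\,-10/3,\,-3,\,-2$, the pair $(K,K')$ equals $(0,6)$, $(2,-1)$, $(20/27,-7/3)$, $(0,-2)$ and $(0,3)$, respectively. The signs of $\Phi$ are $+,-,+,-,+$, and $\Phi<0$ for large $|y|$. All six zeros are therefore real and simple, one in each of the six intervals so defined.

For real $y$ we have $K^2>4(s^2-\lambda^2)$, because $|K|>2|s|$ whenever $|s|\ge\lambda$. The two roots $\beta$ are then real and distinct, and have equal modulus only if $K=0$. Hence the GBZ avoids the exceptional points. It also avoids $\beta=0,\infty$, which occur at $s=\pm\lambda$.

For $|s|<\lambda$, the two roots have opposite signs, and the smaller in modulus has the sign of $K$. An exceptional point has $|K'|\ge2$, and its $\beta$ has the sign of $-K'$. It is therefore on the inner sheet exactly when $KK'<0$. This places the zero in $(-5,-4)$ outside, and the three zeros in $(-4,-2)$ inside.

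On $s>\lambda$, the function $K'+\beta_1+\beta_1^{-1}$ runs from $-\infty$ to $+\infty$, so the zero with $y>-2$ is inside. On $s<-\lambda$, the same is true of $K'+\beta_2+\beta_2^{-1}$ as $s$ decreases, so the zero with $y<-5$ is outside. Thus $n_{\rm EP}=4$.

\end{document}
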